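\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\MWM}{MWM}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\len}{len}
\renewcommand{\div}{\mathrm{div}}

\title{A Better Approximation for Remote-Matching, and\\ Optimal Composable Coresets for Matching and Pseudoforest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in a metric space, remote-matching asks for $k$ of them whose minimum-weight perfect matching is as heavy as possible, and remote-pseudoforest asks for $k$ of them with the largest sum of nearest-neighbor distances. Mahabadi and Narayanan gave the first constant-factor algorithm for remote-matching and the first constant-factor composable coresets for both problems. We improve all three results. For remote-matching with $k\le 5n/6$ we give a deterministic $3.14$-approximation, where the best known factor was $7/2$. For both objectives we construct a composable coreset of size $O(k)$ with approximation factor $3$. This factor is optimal, and the size is optimal up to a constant. In particular, we answer the question of whether remote-pseudoforest has a constant-factor composable coreset of linear size.
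\end{abstract}

\section{Introduction}

A summary of a large data set should not consist of near-duplicates. Diversity maximization makes this precise: from a set $X$ of $n$ points in a metric space, select $k$ points that maximize a given measure of spread. Chandra and Halld\'orsson \cite{CH01} studied a family of such measures. Two of them long resisted constant-factor approximation. One is \emph{remote-matching}, the weight of a minimum perfect matching of the selected points. The other is \emph{remote-pseudoforest}, the sum of their nearest-neighbor distances.

Bhaskara, Ghadiri, Mirrokni and Svensson \cite{BGMS16} obtained a constant factor for remote-pseudoforest. Mahabadi and Narayanan \cite{MN23} did so for remote-matching, with a randomized $65$-approximation for $k\le n/3$. Recently Ahadi, Alimi, Alipour and Tayefeh \cite{AAAT26}, building on work of Iwata and Ravi \cite{IR13}, reduced the factor to $7/2$ for $k\le 6n/7$ and to $4$ for all $k$. They also obtained the factor $\max\{n/k,\,n/(2(n-k))\}$, which is better at intermediate densities. A factor below $2$ is NP-hard \cite{HIKT99}. The bound $7/2=2+3/2$ adds the losses of two separate lower bounds on the solution, one from well-separated points and one from a packing of cuts.

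\begin{question}\label{q:offline}
Can one solution profit from both bounds at once, and so beat $7/2$?
\end{question}

When the data is split among machines, one wants a \emph{composable coreset} \cite{IMMM14}: each machine keeps a few of its points, and the union of what is kept must contain a good solution. Indyk, Mahabadi, Mahdian and Mirrokni \cite{IMMM14} obtained the factor $O(\log k)$ for our two measures. In \cite{MN23} this became a constant (the proof gives $10$) with size $3k$ for remote-matching, and $O(1/\eps)$ with size $O(k^{1+\eps})$ for remote-pseudoforest. The first part of the next question was posed there.

\begin{question}\label{q:coreset}
Does remote-pseudoforest have an $O(1)$-approximate composable coreset of size $O(k)$? What is the best factor at that size, for either measure?
\end{question}

\subsection{Our Results}

We answer both questions. Table~\ref{tab:results} compares our bounds with earlier ones.

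\begin{theorem}[Remote-Matching, Offline Algorithm]\label{thm:offline}
For even $k\le 5n/6$, remote-matching has a deterministic polynomial-time algorithm with approximation factor $\frac{69}{22}+O(k^{-1/2})$. Consequently, it has one with factor $\frac{69}{22}+\eps$ for each fixed $\eps>0$, and in particular one with factor $3.14$.
\end{theorem}

\begin{theorem}[Remote-Pseudoforest, Composable Coreset]\label{thm:pf}
For every $k\ge2$ and $q\ge200$, Algorithm~\ref{alg:coreset} gives a $3$-approximate composable coreset for remote-pseudoforest, of size at most $20qk$.
\end{theorem}

\begin{theorem}[Remote-Matching, Composable Coreset]\label{thm:mwm}
There is an absolute constant $q_0$ such that, for every even $k\ge2$ and $q\ge q_0$, Algorithm~\ref{alg:coreset} gives a $3$-approximate composable coreset for remote-matching, of size at most $20qk$.
\end{theorem}

Thus a single coreset of size $O(k)$ serves both measures. Size $k$ is clearly necessary. The factor $3$ is also necessary, for any size that depends only on $k$. Lower bounds of this kind are due to Aghamolaei, Farhadi and Zarrabi-Zadeh \cite{AFZZ15}, and Appendix~\ref{sec:lower} includes the short proof for our two measures. We have not optimized the constants in the size. Our analysis also shows that $10k$ steps of the usual farthest-point greedy give factor $16/3$ for remote-pseudoforest.

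Theorem~\ref{thm:offline} improves on \cite{AAAT26} whenever $k/n$ is at most a constant smaller than $22/69$. It leaves a gap to the hardness bound of $2$, and we do not improve the known factors for $k>5n/6$.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Previous & This paper & Lower bound\\ \hline
Matching, offline, $k\le5n/6$ & $7/2$ \cite{AAAT26} & $3.14$ & $2$\\
Matching, coreset & $10$, size $3k$ \cite{MN23} & $3$, size $O(k)$ & $3$\\
Pseudoforest, coreset & $O(1/\eps)$, size $O(k^{1+\eps})$ \cite{MN23} & $3$, size $O(k)$ & $3$\\ \hline
\end{tabular}
\caption{Approximation factors. The offline lower bound assumes $\mathrm{P}\ne\mathrm{NP}$.}
\label{tab:results}
\end{table}

\section{Preliminaries}

\subsection{Definitions and Notation}

The metric is $\rho$, and $\rho(x,S)=\min_{s\in S}\rho(x,s)$. A set is \emph{$r$-separated} if its pairwise distances are at least $r$, and \emph{even} if it has even size. For an even set $T$, let $\MWM(T)$ be the weight of a minimum perfect matching of $T$, with $\MWM(\emptyset)=0$. For $|T|\ge2$, let $\PF(T)=\sum_{x\in T}\rho(x,T\setminus\{x\})$. For $\div\in\{\MWM,\PF\}$, let $\div_k(X)$ be the maximum of $\div$ over the $k$-subsets of $X$. Finally, let $\Phi(Y)$ be the maximum of $\MWM$ over all even subsets of $Y$.

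\begin{definition}[Composable coresets]
A rule that selects $\mathcal A(X)\subseteq X$, using only the distances within $X$, is an \emph{$\alpha$-approximate composable coreset} for $\div$ if
\[\div_k\Big(\bigcup_i X^{(i)}\Big)\le\alpha\cdot\div_k\Big(\bigcup_i\mathcal A(X^{(i)})\Big)\]
for all finite sets $X^{(1)},\dots,X^{(m)}$ in a common metric space whose union has at least $k$ points. Its \emph{size} is the maximum of $|\mathcal A(X)|$.
\end{definition}

If a multigraph $J$ on the points has $S\triangle T$ as its set of odd-degree vertices, where $S$ and $T$ are even, then
\begin{equation}\label{eq:join}
\MWM(S)\le\MWM(T)+\rho(J),
\end{equation}
where $\rho(J)$ is the weight of $J$. Indeed, $J$ together with a perfect matching of $T$ contains edge-disjoint paths that pair up $S$.

We use the following result as a black box. It combines the cut-packing bound of \cite{IR13} with the exact-cardinality rounding (the ``tight density profile'') of \cite{AAAT26}.

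\begin{proposition}[\cite{AAAT26}]\label{prop:round}
Given a finite metric space $Y$ and an even $t$ with $2\le t\le|Y|$, one can find in deterministic polynomial time a set $T\subseteq Y$ with $|T|=t$ and
\[\MWM(T)\ge\min\{t/|Y|,\ 2(1-t/|Y|)\}\cdot\Phi(Y).\]
\end{proposition}

\subsection{The GMM Algorithm}

The GMM algorithm \cite{Gon85} orders $X$ as $y_1,y_2,\dots$, where $y_1$ is arbitrary and $y_i$ is a point farthest from $Y_{i-1}=\{y_1,\dots,y_{i-1}\}$. Put $\lambda_i=\rho(y_i,Y_{i-1})$ for $i\ge2$. The following is immediate.

\begin{proposition}\label{prop:gmm}
The sequence $\lambda_i$ is nonincreasing. Every point of $X$ is within $\lambda_i$ of $Y_{i-1}$, and $\rho(y_l,y_i)\ge\lambda_i$ for $l<i$.
\end{proposition}

\section{Composable Coreset Construction}\label{sec:construction}

\subsection{Technical Overview}

Suppose that every data point is within $r$ of the coreset, and that the coreset contains $k$ points that are $r$-separated. These have pseudoforest cost at least $kr$, while moving an optimal solution into the coreset loses at most $2kr$. For matching, the two amounts are $kr/2$ and $kr$. This would give factor $3$, except that several points may move to the same place. As in \cite{MN23}, the difficulty is to restore the cardinality.

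We have two sources of extra points. The first is a pool of $10k$ points that are $r$-separated. These contribute to the objective themselves, but even one of them can lie close to many points of the solution. We show that the pool suffices unless a constant fraction of the optimal points are both isolated and far from the coreset.

The second source handles that case. We arrange that every point far from the coreset has many coreset points within distance $r$, pairwise $\Omega(r)$ apart. Adding such a batch destroys $O(r)$ of the objective, and the points of a large enough batch earn this back. So the cardinality is restored with no loss.

\subsection{Algorithm Pseudocode and Properties}

Let $\rho_i(x,C)$ be the distance from $x$ to its $i$th nearest point of $C$, or $\infty$ if $|C|<i$. This quantity is familiar from fault-tolerant $k$-center \cite{KPS00}. Algorithm~\ref{alg:coreset} makes two greedy runs based on it. For constant $q$ it takes $O(nk)$ time.

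\begin{algorithm}[ht]
\caption{\textsc{Coreset}: $3$-approximate composable coreset for both measures}
\label{alg:coreset}
\begin{algorithmic}[1]
\STATE \textbf{Input:} data $X$, integers $k$ and $q$.
\STATE If $|X|\le10qk$, \textbf{return} $X$.
\STATE Define $f_1(x,C)=\rho_q(x,C)$ and $f_2(x,C)=\min\{3\rho_1(x,C),\,\rho_q(x,C)\}$.
\FOR{$i=1,2$}
\STATE $C_i\leftarrow\emptyset$.
\STATE Repeat $10qk$ times: add to $C_i$ a point $x\in X\setminus C_i$ that maximizes $f_i(x,C_i)$.
\ENDFOR
\STATE \textbf{Return} $C_1\cup C_2$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:properties}
Let $X$ be a union of data sets and $C$ the union of their coresets. If $C\ne X$, then $|C|\ge10qk$ and there is an $r>0$ with the following properties.
\begin{enumerate}
\item[(a)] $C$ contains an $r$-separated set $P$ of $10k$ points.
\item[(b)] Every $z\in X\setminus C$ has $q$ points of $C$ within distance $r$.
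\item[(c)] If $z\in X$ and $\rho(z,C)>r/3$, then there is an $(r/9)$-separated set $N_z\subseteq C$ of $q$ points within distance $r$ of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some data set has more than $10qk$ points, so $|C|\ge10qk$. Define the \emph{radius} of a run to be the largest score $f_i$ of an unselected point when the run ends. Let $r$ be the largest radius over all runs on all data sets. Scores never increase during a run, so each selected point had score at least the radius when it was selected.

In a run of radius $r$, each selected point therefore has fewer than $q$ earlier points at distance less than $r$. Coloring the points greedily in order splits them into $q$ classes that are $r$-separated. The largest class gives (a). The first run on a data set containing $z$ gives (b).

For (c), let $r'\le r$ be the radius of the second run on a data set containing $z$. Its output $C_2$ is $(r'/3)$-separated. Since $3\rho_1(z,C_2)>r\ge r'$, we must have $\rho_q(z,C_2)\le r'$. This also shows $r'\ge\rho(z,C)>r/3$. Take for $N_z$ the $q$ points of $C_2$ nearest to $z$.
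\end{proof}

\section{Offline Remote-Matching Algorithm}\label{sec:offline}

\subsection{Technical Overview}

The algorithm of \cite{AAAT26} applies Proposition~\ref{prop:round} to $Y_{3k/2}$, and compares the result with the optimum by moving every optimal point to its nearest center. We add two ingredients.

The first is an upper bound that charges the optimal points to different GMM radii. It makes the much shorter prefix $Y_{k/2}$ useful. Proposition~\ref{prop:round} finds a good solution in that prefix with only $k/3$ points.

The second is a way to spend the remaining budget. The matching cost of the small solution is certified by a tree. We cut this tree into $O(\sqrt k)$ pieces. In some pieces we keep the certificate. In the others we give it up, add the GMM points that lie there, and collect their separation instead. This realizes a convex combination of two solutions of different sizes, up to a loss at the boundaries of the pieces.

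\subsection{Algorithm Description and Pseudocode}

We first state the interpolation step, and prove it in Section~\ref{sec:mixproof}. Call real numbers $(\sigma_u)_{u\in P}$ \emph{feasible} if $\sigma_u+\sigma_v\le\rho(u,v)$ for all distinct $u,v\in P$.

\begin{lemma}\label{lem:mix}
Let $k$ and $t$ be even, and let $T_0\subseteq P$ with $|T_0|=t\le k$ and $3k/2\le|P|\le200k$. Let $\mu\ge0$, and let $\sigma_u\in[-\mu,\mu]$ be feasible on $P$ and nonnegative on $T_0$. Put $p=(k-t)/(|P|-t)$. In deterministic polynomial time one can find $T\subseteq P$ with $|T|=k$ and
\[\MWM(T)\ge p\sum_{u\in P}\sigma_u+(1-p)\big(\MWM(T_0)-t\mu\big)-O(k^{-1/2})\big(\MWM(T_0)+k\mu\big).\]
The implied constant is absolute.
\end{lemma}

For $2n/5<k\le5n/6$, Proposition~\ref{prop:round} with $Y=X$ already gives factor $3$, and $k=2$ is trivial. Algorithm~\ref{alg:offline} handles the remaining range. Its numbers $\sigma$ lie in $[-\mu,\mu]$ and equal $\mu$ on $T_0$. They are feasible because $\sigma_{y_l}+\sigma_{y_i}\le\mu+\sigma_{y_i}\le\lambda_i$ for $l<i$.

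\begin{algorithm}[ht]
\caption{\textsc{RemoteMatching}: offline algorithm for $4\le k\le2n/5$}
\label{alg:offline}
\begin{algorithmic}[1]
\STATE \textbf{Input:} data $X$, even integer $k$.
\STATE Run GMM for $5k/2$ steps, and let $j=3\lceil k/6\rceil$.
\STATE By Proposition~\ref{prop:round}, find $T_0\subseteq Y_j$ of size $2j/3$ and $T_1\subseteq Y_{3k/2}$ of size $k$.
\FOR{$(x,K)\in\{(k,3k/2),\ (3k/2,5k/2)\}$}
\STATE Let $\mu=\lambda_x/2$. Set $\sigma_{y_i}=\mu$ for $i\le x$, and $\sigma_{y_i}=\lambda_i-\mu$ for $x<i\le K$.
\STATE Apply Lemma~\ref{lem:mix} to $T_0$ and $P=Y_K$, and call the result $T^{(K)}$.
\ENDFOR
\STATE \textbf{Return} the best of $Y_k$, $T_1$, $T^{(3k/2)}$ and $T^{(5k/2)}$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The following upper bound refines the projection to centers used in \cite{MN23,AAAT26}, which has $k\lambda_{j+1}$ in place of the sum.

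\begin{lemma}\label{lem:upper}
If $j\ge1$ and $j+k\le n$, then $\MWM_k(X)\le\Phi(Y_j)+\sum_{i=j+1}^{j+k}\lambda_i$.
\end{lemma}

\begin{proof}
We remove the points of an optimal set $Z$ one or two at a time, building a multigraph $J$. When $s$ points remain, assign each to its nearest center in $Y_{j+s-1}$, which is within $\lambda_{j+s}$. If some point is assigned to a center in $Y_j$, join it to that center and remove it. Otherwise $s$ points are assigned to $s-1$ centers, so two share a center. Join these two and remove them, at a cost of at most $2\lambda_{j+s}\le\lambda_{j+s}+\lambda_{j+s-1}$.

In the end $\rho(J)\le\sum_{s=1}^k\lambda_{j+s}$, and the odd-degree set of $J$ is $Z\triangle E$ for an even set $E\subseteq Y_j$. Now apply \eqref{eq:join}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Let $A$ be the value returned by Algorithm~\ref{alg:offline}, let $\OPT=\MWM_k(X)$, and put
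\[h=\Phi(Y_j),\qquad a=\sum_{i=k/2+1}^{k}\lambda_i,\qquad b=\sum_{i=k+1}^{3k/2}\lambda_i,\qquad c=\sum_{i=3k/2+1}^{5k/2}\lambda_i.\]
Each edge of a perfect matching of $Y_k$ weighs at least $\lambda_i$, where $y_i$ is its later endpoint. These $k/2$ indices are distinct, so $a\le A$. The candidate $T_1$ gives $h\le\Phi(Y_{3k/2})\le\frac32A$. Lemma~\ref{lem:upper}, applied with $j\ge k/2$ and with $3k/2$, now yields
\begin{equation}\label{eq:upper}
\OPT\le h+a+b\le A+h+b,\qquad\qquad \OPT\le\tfrac32A+c.
\end{equation}

In both calls of Lemma~\ref{lem:mix} we have $t=k/3+O(1)$, $\frac23h\le\MWM(T_0)\le\frac32A$, and $k\mu\le a\le A$. So all error terms are $O(A/\sqrt k)$, and we write $\gtrsim$ for an inequality up to such a term.

In the first call, $p=\frac47+O(1/k)$, $\sum\sigma_u=k\mu/2+b$, and $k\mu=\frac k2\lambda_k\ge b$. Hence
\begin{equation}\label{eq:first}
A\gtrsim\frac47\Big(\frac{k\mu}2+b\Big)+\frac37\Big(\frac{2h}3-\frac{k\mu}3\Big)=\frac{4b+2h+k\mu}7\ge\frac{5b+2h}7.
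\end{equation}
In the second call, $p=\frac4{13}+O(1/k)$, $\sum\sigma_u=k\mu/2+c$, and $k\mu=\frac k2\lambda_{3k/2}\le b$. Hence
\begin{equation}\label{eq:second}
A\gtrsim\frac4{13}\Big(\frac{k\mu}2+c\Big)+\frac9{13}\Big(\frac{2h}3-\frac{k\mu}3\Big)=\frac{4c+6h-k\mu}{13}\ge\frac{4c+6h-b}{13}.
\end{equation}
Add the two bounds in \eqref{eq:upper} with weights $8$ and $3$, and use \eqref{eq:first} and \eqref{eq:second}:
\begin{align*}
11\OPT&\le\tfrac{25}2A+8h+8b+3c
=\tfrac{25}2A+\tfrac74(5b+2h)+\tfrac34(4c+6h-b)\\
&\le\big(\tfrac{25}2+\tfrac{49}4+\tfrac{39}4+O(k^{-1/2})\big)A=\big(\tfrac{69}2+O(k^{-1/2})\big)A.
\end{align*}
For the factor $\frac{69}{22}+\eps$, solve the instances with $k=O(\eps^{-2})$ by enumeration.
\end{proof}

\subsection{Preliminaries for Lemma~\ref{lem:mix}}

A \emph{tree map} of a finite metric space $X$ is a tree $\cT$ with nonnegative edge lengths and a map $\pi$ from $X$ to its vertices, such that $d_\cT(\pi(u),\pi(v))\le\rho(u,v)$ for all $u,v$. We regard edges as line segments, and write $\len(W)$ for the length of a finite union of segments $W\subseteq\cT$. For an even set $T\subseteq X$, an edge is \emph{$T$-odd} if an odd number of points of $T$ map to each of its sides.

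\begin{proposition}[\cite{EJ73}; see {\cite[Chapter 29]{Sch03}}]\label{prop:tree}
For every even $T\subseteq X$, one can compute in polynomial time a tree map of $X$ of total length $\MWM(T)$ in which every edge is $T$-odd.
\end{proposition}

This is the duality between $T$-joins and fractional packings of $T$-cuts in the complete graph on $X$. An optimal packing with laminar support can be computed in polynomial time (see also the ``computable laminar optimum'' lemma of \cite{AAAT26}). The tree is the inclusion tree of that support, with the packing weights as lengths. Every leaf carries a point of $T$, so there are at most $|T|$ leaves.

The next lemma combines a tree with feasible numbers.

\begin{lemma}\label{lem:certificate}
Fix a tree map, an even set $T$, and feasible numbers $(\sigma_u)_{u\in T}$. Let $W$ be a finite union of segments of $T$-odd edges, with $d_\cT(\pi(u),W)\ge\sigma_u$ for all $u\in T$. Then $\MWM(T)\ge\sum_{u\in T}\sigma_u+\len(W)$.
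\end{lemma}

\begin{proof}
For a pair $u,v$ of a perfect matching, let $\gamma$ be the path from $\pi(u)$ to $\pi(v)$. Then $\rho(u,v)\ge\sigma_u+\sigma_v+\len(\gamma\cap W)$. If $\gamma$ misses $W$, this is feasibility. Otherwise $\gamma$ has length at least $\sigma_u$ before it first meets $W$, and at least $\sigma_v$ after it last meets $W$. Sum over the matching, whose paths cover every $T$-odd edge.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mix}}\label{sec:mixproof}

We may assume that $k$ is large, since otherwise the error term makes the bound trivial. Take the tree map of $P$ that Proposition~\ref{prop:tree} gives for $T_0$, and let $\beta=\lceil\sqrt k\,\rceil$.

\paragraph{Cutting the tree.}
Insert edges of length zero so that the tree is rooted, each vertex has at most two children, and each vertex carries at most one point. Repeatedly take a deepest vertex whose subtree carries at least $\beta$ unassigned points. It carries fewer than $2\beta$. Cut off this subtree as a piece, assign those points to it, and leave the vertex behind with no point on it. What finally remains is the last piece.

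We obtain $O(\sqrt k)$ connected, edge-disjoint pieces $\cT_i$ with assigned point sets $P_i$, where $|P_i|<2\beta$. Let $Q$ consist of the root and the vertices at which we cut. Then $|Q|=O(\sqrt k)$, and every path between different pieces meets $Q$.

Let $W_i$ be the part of $\cT_i$ at distance more than $\mu$ from $Q$, and let $L_i=\len(W_i)$. We claim that
\begin{equation}\label{eq:boundary}
\sum_iL_i\ge\MWM(T_0)-(t+4|Q|)\mu.
\end{equation}
Split the subtree spanned by $Q$ at its branch vertices and at $Q$. This gives at most $2|Q|$ paths, and each loses at most $\mu$ at either end. Apart from edges of length zero, the rest of $\cT$ splits into at most $t$ paths, each leading away from that subtree to a leaf. Each of these loses at most $\mu$. This proves \eqref{eq:boundary}.

\paragraph{Filling some of the pieces.}
Let $F_i$ be $P_i\setminus T_0$, with one point discarded if necessary to make it even. Let $R_i$ be the sum of $\sigma_u$ over $F_i\cup(P_i\cap T_0)$. Then
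\begin{equation}\label{eq:radii}
\sum_i|F_i|=|P|-t-O(\sqrt k),\qquad \sum_iR_i\ge\sum_{u\in P}\sigma_u-O(\sqrt k)\mu,\qquad R_i\le2\beta\mu.
\end{equation}
For a set $I$ of pieces, put $T_I=T_0\cup\bigcup_{i\in I}F_i$. Adding an even number of points in a connected piece does not change the parity of any edge outside it. So the edges of positive length in the pieces outside $I$ are $T_I$-odd.

Keep $\sigma_u$ for the points of $T_I$ assigned to pieces in $I$. Lower it to $0$ for the other points of $T_I$, all of which lie in $T_0$. The numbers remain feasible. The set $W=\bigcup_{i\notin I}W_i$ is at distance at least $\mu$ from every piece in $I$, so Lemma~\ref{lem:certificate} gives
\begin{equation}\label{eq:pieces}
\MWM(T_I)\ge\sum_{i\in I}R_i+\sum_{i\notin I}L_i.
\end{equation}

\paragraph{Choosing the pieces.}
Maximize $\sum_i\big(x_iR_i+(1-x_i)L_i\big)$ subject to $0\le x_i\le1$ and $\sum_ix_i|F_i|=k-t+2\beta$. Since $|P|-t\ge k/2$ and $p\le2/3$, there is a feasible solution in which all $x_i$ equal the same number $p+O(k^{-1/2})$. By \eqref{eq:boundary} and \eqref{eq:radii}, its value is at least the bound claimed in the lemma.

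An optimal vertex solution has at most one fractional coordinate. Round it down to obtain a set $I$. This loses at most $2\beta\mu$ in value, and $k\le|T_I|\le k+2\beta$. By \eqref{eq:pieces}, $T_I$ satisfies the claimed bound.

Finally, take a minimum perfect matching of $T_I$ and delete its lightest edges, with their endpoints, until $k$ points remain. The remaining edges form a minimum matching of the remaining points, since a cheaper one would improve the original matching. So we retain at least a fraction $k/(k+2\beta)=1-O(k^{-1/2})$ of the value. \qed

\section{Composable Coreset for Remote-Pseudoforest}\label{sec:pf}

Let $X$ be the union of the data sets and $C$ the union of their coresets. We may assume $C\ne X$, and we take $r$, $P$ and the sets $N_z$ from Lemma~\ref{lem:properties}. Let $A=\PF_k(C)$, so that $A\ge kr$. Let $Z$ attain $\OPT=\PF_k(X)$.

For $z\in Z$, put $c_z=\rho(z,Z\setminus\{z\})$. Distinct $z,z'\in Z$ satisfy $\rho(z,z')\ge\max\{c_z,c_{z'}\}$, so the open balls $B_z=\{x:\rho(x,z)<c_z/2\}$ are disjoint. Let $\phi(z)$ be a nearest point of $C$, and let $e_z=\rho(z,\phi(z))\le r$. The points that the pool cannot handle are those of
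\[M=\{z\in Z:\ e_z>r/3\ \text{ and }\ c_z>8r/3\}.\]

\subsection{Filling from the Pool}

We make room for extra points by giving up some of the disjoint balls, a device that also appears in \cite{BGMS16,MT23}. For the factor $3$, it is essential to count what the extra points contribute.

\begin{lemma}\label{lem:fill}
Let $F\subseteq P$ with $|F|\ge k$, and let $G\subseteq Z$. Suppose that, for each $z\in G$, the point $\phi(z)$ is at distance at least $v_z$ from $F$ and from $\phi(z')$ for every $z'\in G\setminus\{z\}$. Put $v_z=0$ for $z\notin G$. Then $A\ge\sum_{z\in Z}\max\{r,v_z\}$.
\end{lemma}

\begin{proof}
Take the points $\phi(z)$ with $v_z>r$. They are distinct and lie outside $F$. Complete them to a $k$-set with points of $F$. In this set, $\phi(z)$ contributes at least $v_z$ and each point of $F$ contributes at least $r$.
\end{proof}

\begin{lemma}\label{lem:pool}
If $\OPT>3A$, then $A\ge\frac38\OPT-\frac12(|M|+2)r$.
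\end{lemma}

\begin{proof}
We first show that no $y\in Z$ has $k$ points of $P$ within distance $c_y/3$. Suppose that $F$ is such a set. Then $\rho(z,F)\ge\frac23\max\{c_z,c_y\}$ for every $z\in Z\setminus\{y\}$. Apply Lemma~\ref{lem:fill} with $G=Z\setminus\{y\}$ and $v_z=\min\{c_z-2r,\frac23c_z-r\}$. Checking $c_z\ge3r$ and $c_z<3r$ separately shows that $\max\{r,v_z\}\ge\frac23c_z-r$. Apply the lemma again with $G$ a single point $z\ne y$ and $v_z=\frac23c_y-r$. The two bounds are
\[A\ge r+\sum_{z\ne y}\big(\tfrac23c_z-r\big),\qquad\qquad A\ge\big(\tfrac23c_y-r\big)+(k-1)r.\]
Their sum is $2A\ge\frac23\OPT$, a contradiction.

Now let $G_0=\{z\in Z:c_z>2r\}$. For $z\in G_0$, the point $\phi(z)$ lies in $B_z$ and is at distance at least $c_z/2-e_z$ from everything outside $B_z$. Put
\[w_z=\max\{r,\ c_z/2-e_z\},\qquad g_z=\tfrac34w_z+\tfrac14r,\]
and note that $w_z=r$ outside $G_0$. We have $g_z\ge r$ and $g_z\ge\frac38c_z+\frac14(r-3e_z)$. Therefore
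\begin{equation}\label{eq:g}
g_z\ge\tfrac38c_z\quad(z\notin M),\qquad\qquad g_z\ge\tfrac38c_z-\tfrac12r\quad(z\in M).
\end{equation}

\emph{Case 1: every $B_z$ contains fewer than $2k$ points of $P$.}
Partition $P$ into the sets $P\cap B_z$ and singletons. Greedily merge these blocks into three groups, each with between $k$ and $3k$ points. The remaining points, at least $k$ of them, form a fourth group. Each ball meets at most one group. For each group $F$, apply Lemma~\ref{lem:fill} with $G=\{z\in G_0:B_z\cap F=\emptyset\}$ and $v_z=c_z/2-e_z$. The average of the four bounds gives $A\ge\sum_zg_z$.

\emph{Case 2: some $B_y$ contains at least $2k$ points of $P$.}
By the first paragraph, there is a set $F\subseteq P\cap B_y$ of $k$ points at distance more than $c_y/3$ from $y$. Apply Lemma~\ref{lem:fill} with $G=G_0$, taking $v_z=c_z/2-e_z$ for $z\ne y$, and $v_y=c_y/3-r$ if $y\in G_0$. Apply it again with $G$ a single point $z\ne y$ and $v_z=c_y/2-r$. The two bounds are
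\[A\ge\big(\tfrac13c_y-r\big)+\sum_{z\ne y}w_z,\qquad\qquad A\ge\big(\tfrac12c_y-r\big)+(k-1)r.\]
With weights $\frac34$ and $\frac14$, they give $A\ge\frac38c_y-r+\sum_{z\ne y}g_z$.

In both cases the lemma follows from \eqref{eq:g}.
\end{proof}

So far we have used only the pool $P$ and the bound $e_z\le r$. Running GMM for $10k$ steps on each data set provides both, with $r$ the largest covering radius. Since $\frac12(|M|+2)r\le kr\le A$, that simpler coreset already has factor $16/3$.

\subsection{Proof of Theorem~\ref{thm:pf}}

Suppose that $\OPT>3A$. We show that $A\ge\OPT-2kr$, which is a contradiction because $kr\le A$. Let $S=\{z\in Z:c_z\le2r\}$ and $s=|S|$.

First suppose that $s\le q$. Keep the points of $Z\cap C$, and send each other point of $Z\setminus S$ to its nearest point of $C$. Send the points of $S\setminus C$, one at a time, to unused points of $C$ within distance $r$. This is possible by Lemma~\ref{lem:properties}(b): a point within $r$ of $S$ is not within $r$ of $Z\setminus S$, so at most $s-1$ of the $q$ candidates are taken. We obtain $k$ distinct points, and every distance has changed by at most $2r$. Thus $A\ge\OPT-2kr$.

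Now suppose that $s>q$, so that $k>200$. Lemma~\ref{lem:pool} and $kr\le A<\OPT/3$ give
\[3kr<\OPT<12(|M|+2)r.\]
Hence $|M|>k/4-2>48$, and the average of $c_z$ over $M$ is at most $13r$. Let $t=\lceil s/(q-1)\rceil$, so that $t\le2s/199\le|M|$. Let $D$ consist of the $t$ points of $M$ with the smallest $c_z$. Then
\begin{equation}\label{eq:sacrifice}
\sum_{z\in D}(c_z-2r)\le11rt\le sr/9.
\end{equation}

The sets $N_z\subseteq B_z$ for $z\in D$ are disjoint, and together they have $qt\ge s+t$ points. Choose $s+t$ of these, and add $\phi(z)$ for every $z\in Z\setminus(S\cup D)$. Each chosen point is within $r$ of the point of $Z\setminus S$ that it came from. Points that came from different $z,z'$ are thus at distance at least $\max\{c_z,c_{z'}\}-2r>0$. So we have chosen $k$ distinct points. Each $\phi(z)$ contributes at least $c_z-2r$, and each point from a set $N_z$ contributes at least $\min\{r/9,\,2r/3\}=r/9$. By \eqref{eq:sacrifice},
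\[A\ge\sum_{z\in Z\setminus(S\cup D)}(c_z-2r)+\frac{sr}9\ge\sum_{z\in Z\setminus S}(c_z-2r)\ge\OPT-2kr.\]
This completes the proof. \qed

\section{Composable Coreset for Remote-Matching}\label{sec:mwm}

We now prove Theorem~\ref{thm:mwm}. Again assume $C\ne X$, and take $r$, $P$ and $N_z$ from Lemma~\ref{lem:properties}. Let $A=\MWM_k(C)\ge kr/2$, and let $Z$ attain $\OPT=\MWM_k(X)$. Define $\phi(z)$ and $e_z\le r$ as before.

Suppose that $\OPT>3A$, so that $\OPT>\frac32kr$. It suffices to show that $A\ge\OPT-kr$, since this contradicts $kr\le2A$. We take $q_0\ge730$, large enough that the error terms from Lemma~\ref{lem:mix} are as small as stated below whenever $k\ge q_0/2$.

\paragraph{Step 1: many optimal points lie close together.}
Suppose that every closed ball of radius $r$ centered in $X$ contains fewer than $q/2$ points of $Z$. Then each point of $Z\setminus C$ is within $r$ of more than $q/2$ points of $C\setminus Z$, and each of those is within $r$ of fewer than $q/2$ points of $Z$. By Hall's theorem, we can move $Z\setminus C$ injectively into $C\setminus Z$, moving each point by at most $r$. Then \eqref{eq:join} gives $A\ge\OPT-kr$, and we are done.

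So some such ball contains at least $q/2$ points of $Z$. In particular, $k\ge q_0/2$. Join $360$ of these points in pairs, and join every other $z\in Z$ to $\phi(z)$. The resulting multigraph $J$ has weight at most $kr$. Its odd-degree set is $Z\triangle E$, where $E\subseteq C$ is even and $|E|\le k-360$. Our goal is to complete $E$ to $k$ points with value at least $\OPT-kr$.

\paragraph{Step 2: almost all optimal points are far from $C$.}
Let $E_0$ be the set of points with an odd number of preimages under $\phi$. By \eqref{eq:join}, $\MWM(E_0)\ge\OPT-\sum_ze_z$. Apply Lemma~\ref{lem:mix} with $\mu=0$ to $E_0$ and any superset of size $200k$ in $C$. Since $p\le1/200$, we get $A\ge0.99(\OPT-\sum_ze_z)$. As $A<\OPT/3$, it follows that
\[kr\ge\sum_ze_z>0.66\OPT>0.99kr.\]
Hence $\OPT<1.6kr$, and at most $0.015k$ points of $Z$ have $e_z\le r/3$.

\paragraph{Step 3: many optimal points are far apart in the tree.}
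Let $(\cT,\pi)$ be the tree map of $X$ that Proposition~\ref{prop:tree} gives for $Z$. Starting from $Z$, delete pairs of points at tree distance less than $\frac52r$ for as long as possible. Let $Z'$ be the remaining set, and let $t=|Z'|$. Each deletion changes parities only along the path between the two points, so
\[\MWM(Z')\ge\OPT-\tfrac54(k-t)r.\]
The set $Z'$ is $\frac52r$-separated, so $T_0=\phi(Z')$ has $t$ points. By \eqref{eq:join}, $\MWM(T_0)\ge\OPT-\frac54kr+\frac14tr$.

We claim that $t>k/4$. Suppose not. Each point of $T_0$ is at distance less than $r/2$ from at most one point of $P$, so we can pick $9k$ points of $P$ at distance at least $r/2$ from $T_0$. Give them $\sigma_u=\mu=r/2$, give $\sigma_u=0$ to $T_0$, and apply Lemma~\ref{lem:mix} to the union. Here $p=(k-t)/(9k)\le1/9$, and $\MWM(T_0)-tr/2\ge\OPT-\frac{21}{16}kr>0$. Absorbing the error term, we obtain
\[A\ge\frac{(k-t)r}2+\frac78\Big(\MWM(T_0)-\frac{tr}2\Big)-\frac{kr}{100}
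\ge\frac{kr}2+\frac78\Big(\OPT-\frac32kr\Big)>\frac{\OPT}3.\]
This contradiction proves the claim.

\paragraph{Step 4: completing $E$.}
For $z\in Z'$, let $U_z$ be the open ball of radius $\frac54r$ around $\pi(z)$ in $\cT$. These balls are disjoint. Call $z\in Z'$ \emph{good} if $e_z>r/3$, $\len(U_z)\le20r$, and at most $10$ points of $E$ map into $U_z$. Since $\len(\cT)=\OPT<1.6kr$, the three conditions fail for at most $0.015k$, $0.08k$ and $0.1k$ points respectively. So more than $k/20$ points are good.

For a good $z$, discard from $N_z$ the points at distance less than $r/18$ from $E$. A point of $E$ that causes a discard maps into $U_z$, and it causes only one, because $N_z$ is $(r/9)$-separated. So at least $q-10\ge720$ points remain.

Write the even number $d=k-|E|\ge360$ as a sum of $\lfloor d/360\rfloor$ even integers between $360$ and $720$. For each summand, choose a different good $z$ and add that many remaining points of $N_z$ to $E$. Points added for different $z$ are at distance at least $r/2$. The result is a set $T\subseteq C$ of exactly $k$ points. The numbers $\sigma_u=r/18$ on the added points and $\sigma_u=0$ on $E$ are feasible.

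An edge of $\cT$ that is not $E$-odd is $(Z\triangle E)$-odd, so it lies on the tree path of some edge of $J$. The $E$-odd edges therefore have total length at least $\OPT-kr$. Let $W$ be their part outside the chosen balls $U_z$. Each chosen ball is connected and received an even number of points, so $W$ consists of segments of $T$-odd edges. Every added point is at tree distance at least $r/4$ from $W$. By Lemma~\ref{lem:certificate},
\[A\ge\MWM(T)\ge\frac{dr}{18}+(\OPT-kr)-\frac d{360}\cdot20r=\OPT-kr.\]
This completes the proof of Theorem~\ref{thm:mwm}. \qed

\appendix

\section{The Factor 3 Is Optimal}\label{sec:lower}

The argument hides one useful point in each data set; compare \cite{AFZZ15}.

\begin{proposition}
Fix $k\ge2$, even in the case of matching, and a size bound $s$. No composable coreset of size $s$ for remote-matching or remote-pseudoforest has factor less than $3$, regardless of its running time.
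\end{proposition}

\begin{proof}
Take $k$ disjoint data sets, each with $s+1$ points at pairwise distance $1$. The rule omits some point $z_i$ from the $i$th set. Put $Z=\{z_1,\dots,z_k\}$, and for $u,v$ in different data sets define $\rho(u,v)=1+|\{u,v\}\cap Z|$.

All nonzero distances lie in $\{1,2,3\}$. Distance $3$ occurs only between two points of $Z$, and any third point is at distance at least $2$ from one of them. So $\rho$ is a metric. All distances within the union of the coresets equal $1$, whereas all distances within $Z$ equal $3$.
\end{proof}

\begin{thebibliography}{IMMM14}

\bibitem[AAAT26]{AAAT26}
A.~Ahadi, M.~Alimi, S.~Alipour, and S.~Tayefeh.
Remote matching: Exact-cardinality approximation and tight UGC hardness.
arXiv:2609.26671, 2026.

\bibitem[AFZZ15]{AFZZ15}
S.~Aghamolaei, M.~Farhadi, and H.~Zarrabi-Zadeh.
Diversity maximization via composable coresets.
In \emph{CCCG}, 2015.

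\bibitem[BGMS16]{BGMS16}
A.~Bhaskara, M.~Ghadiri, V.~Mirrokni, and O.~Svensson.
Linear relaxations for finding diverse elements in metric spaces.
In \emph{Advances in Neural Information Processing Systems}, pages 4098--4106, 2016.

\bibitem[CH01]{CH01}
B.~Chandra and M.~M. Halld\'orsson.
Approximation algorithms for dispersion problems.
\emph{J. Algorithms}, 38(2):438--465, 2001.

\bibitem[EJ73]{EJ73}
J.~Edmonds and E.~L. Johnson.
Matching, Euler tours and the Chinese postman.
\emph{Math. Programming}, 5:88--124, 1973.

\bibitem[Gon85]{Gon85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theor. Comput. Sci.}, 38:293--306, 1985.

\bibitem[HIKT99]{HIKT99}
M.~M. Halld\'orsson, K.~Iwano, N.~Katoh, and T.~Tokuyama.
Finding subsets maximizing minimum structures.
\emph{SIAM J. Discrete Math.}, 12(3):342--359, 1999.

\bibitem[IMMM14]{IMMM14}
P.~Indyk, S.~Mahabadi, M.~Mahdian, and V.~Mirrokni.
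Composable core-sets for diversity and coverage maximization.
In \emph{PODS}, pages 100--108, 2014.

\bibitem[IR13]{IR13}
S.~Iwata and R.~Ravi.
Approximating max-min weighted $T$-joins.
\emph{Oper. Res. Lett.}, 41, 2013.

\bibitem[KPS00]{KPS00}
S.~Khuller, R.~Pless, and Y.~J. Sussmann.
Fault tolerant $K$-center problems.
\emph{Theor. Comput. Sci.}, 242:237--245, 2000.

\bibitem[MN23]{MN23}
S.~Mahabadi and S.~Narayanan.
Improved diversity maximization algorithms for matching and pseudoforest.
In \emph{APPROX/RANDOM}, LIPIcs 275, pages 25:1--25:22, 2023. arXiv:2307.04329.

\bibitem[MT23]{MT23}
S.~Mahabadi and S.~Trajanovski.
Core-sets for fair and diverse data summarization.
arXiv:2310.08122, 2023.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}
\end{document}
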